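\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[The optimal distortion of very tight embeddings]{The optimal distortion of very tight embeddings of subspaces of $L_p$, $0<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $0<p<2$. Every $d$-dimensional subspace of $L_p$ embeds into $\ell_p^{\lfloor(1+\eps)d\rfloor}$ with distortion independent of $d$. The best such bound has order $\eps^{-1/p}(\log(e/\eps))^{1/p-1/2}$ for $p\le1$, and order $\eps^{-1}$ for $1<p<2$. This removes the factor $(\log d)^{1/p}$ from the theorems of Johnson--Schechtman and Cai--Sun, and determines the dependence on $\eps$ up to constants depending only on $p$.
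\end{abstract}
\maketitle

\section{Introduction}

Let $\K=\R$ or $\mathbb C$, $0<p<2$ and $0<\eps\le1$. Let $D_p(\eps)\in[1,\infty]$ be the infimum of all $D$ such that, for every $d$, every $d$-dimensional subspace of $L_p$ embeds linearly into $\ell_p^{\lfloor(1+\eps)d\rfloor}$ with distortion at most $D$.

\subsection*{Previous results}
For $1\le p<2$, Johnson and Schechtman \cite{JS} constructed such embeddings with distortion $C(p,\eps)(\log(d+2))^{1/p}$. For $0<p<1$, Cai and Sun \cite{CS} obtained distortion
\[
 \exp(C_p/\eps)\,(\log(d+2))^{1/p}.
\]
Both papers remove the logarithm only under a bound on the type $q$ constant for some $q>p$. Cai and Sun also observe that $D_p(\eps)\ge c_p\eps^{-(1/p-1/2)}$.

When the number of coordinates may be a large multiple of $d$, the logarithms were recently removed by Reis and Rothvoss \cite{RR} for $p=1$, and by Dai and Kosov for $1<p<2$ \cite{DK1} and then for all $0<p<2$ \cite{DK2}. These theorems do not reach $(1+\eps)d$ coordinates.

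Polynomial bounds in $1/\eps$ were known for special spaces, such as $\ell_q^d$ \cite{FG} and Euclidean spaces. Put
\[
 \Delta_p(\eps)=
 \begin{cases}
 \eps^{-1/p}\,(\log(e/\eps))^{1/p-1/2},&0<p\le1,\\
 \eps^{-1},&1<p<2.
 \end{cases}
\]
The sharp estimates for Gelfand widths \cite{K,G2,GG,FPRU} give distortion $C_p\sqrt\eps\,\Delta_p(\eps)$ for $\ell_2^d$.

\subsection*{New results}
We show that $D_p(\eps)$ is finite and find its order.

\begin{theorem}\label{main}
For $0<p<2$ and $0<\eps\le1$, over either scalar field,
\[
 c_p\,\Delta_p(\eps)\le D_p(\eps)\le C_p\,\Delta_p(\eps).
\]
\end{theorem}

Thus neither the logarithm of the dimension nor a type assumption is needed. The worst subspaces are harder to embed than Euclidean spaces by a factor $\eps^{-1/2}$. The upper bound holds for every $d$. The lower bound uses spaces whose dimension is large in terms of $\eps$, and we do not claim sharpness for each individual pair $(d,\eps)$.

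For $p\ne1$ the optimal order is attained by selecting coordinates. Write $x_I$ for the restriction of $x$ to $I$, and put
\[
 A_p(\eps)=\begin{cases}(\log(e/\eps))^{1-p/2},&0<p<1,\\ (\log(e/\eps))^{3/2},&p=1,\\ \eps^{1-p},&1<p<2.\end{cases}
\]

\begin{theorem}\label{restrict}
Let $X\subset\K^N$ have dimension $d\ge1$ and let $0<\eps\le1$. There is $I\subset[N]$ with $|I|\le(1+\eps)d$ such that
\[
 \|x\|_p^p\le C_p\,\frac{N}{\eps d}\,A_p(\eps)\,\|x_I\|_p^p
 \qquad\text{for all }x\in X\text{ and all }0<p<2.
\]
\end{theorem}

\subsection*{Tools and credit}
Besides standard probabilistic inequalities (see \cite{V}), we use three results.
\begin{itemize}
\item[(A)] \cite[Corollary 1.2]{DK2}. Every real or complex $d$-dimensional subspace of $L_p$, $0<p<2$, embeds with distortion at most $2$ into $\ell_p^N$ with $N\le C_pd$. (The cited statement is for bounded functions; first approximate a basis by simple functions.)
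\item[(B)] Expander matrices (\cite{BGIKS}, \cite[Chapter 13]{FR}). Let $\sigma_s(x)$ be the $\ell_1$ norm of $x\in\K^N$ after its $s$ largest coordinates are deleted. For $0\le s<N$ there is a real matrix $\Psi$ with at most $Cs\log(eN/s)$ rows (none if $s=0$) such that $\|\Psi x\|_1\le\|x\|_1\le C(\|\Psi x\|_1+\sigma_s(x))$ for all $x$.
\item[(C)] Kashin's theorem \cite{K}, combined with H\"older's inequality. There is $\kappa=\kappa(p,\eps)\ge1$ such that every $\R^d$ has a subspace of codimension at most $\eps d$ on which $d^{-1/2}\|z\|_2\le\kappa\, d^{-1/p}\|z\|_p$.
\end{itemize}
Since $A_p(\eps)/\eps=\Delta_p(\eps)^p$ for $p\ne1$, (A) and Theorem~\ref{restrict} give the upper bound in Theorem~\ref{main} for $p\ne1$. Section~\ref{s:one} treats $p=1$. The lower bounds occupy Sections~\ref{s:space}--\ref{s:small}.

The upper bound starts from a set of coordinates of maximal determinant, as in Auerbach's lemma. It then adapts the exhaustion argument of Nikishin \cite{N} to a bounded Orlicz functional. Integration over dilations, a device also used in \cite{DK2}, turns the result into a strong $\ell_p$ estimate. The lower bound follows Gluskin's scheme \cite{G1} of playing a random space against a net of operators. Our space forces all bounded operators to be nearly sparse. Its row and column structure is suggested by the testing of tensor product codes \cite{BS}.

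\section{Selecting coordinates}\label{s:select}

In this section and the next, $C,C_0,C_1,\dots$ are absolute constants and $\delta=10^{-4}$.

Represent $X$ as the column space of an $N\times d$ matrix, and choose a set $S$ of $d$ rows whose determinant has maximal modulus. Let $(u_j)_{j\in S}$ be the basis of $X$ for which $x=\sum_{j\in S}x_ju_j$ for all $x\in X$. Up to sign, every minor of the matrix $(u_j(i))$ is the factor by which the determinant changes when some rows of $S$ are replaced. Hence all minors have modulus at most one. In particular
\begin{equation}\label{trivial}
 |x_i|^p\le\|x_S\|_1^p\le d^{(p-1)_+}\|x_S\|_p^p\qquad(x\in X,\ i\in[N]).
\end{equation}
By the Cauchy--Binet formula, for every probability $\mu$ on $[N]$ and every $J\subset S$ with $|J|=k$,
\begin{equation}\label{gram}
 \det\big(\langle u_j,u_{j'}\rangle_{L_2(\mu)}\big)_{j,j'\in J}
 =\frac1{k!}\int\big|\det(u_j(i_l))_{j\in J,\,l\le k}\big|^2\,d\mu^{\otimes k}\le(e/k)^k.
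\end{equation}

For an integer $1\le k\le d$ put $L=\log(ed/k)$ and
\[
 \phi_k(t)=\min\Big\{t\sqrt{\log(1+(dt/k)^2)},\ L\Big\},\qquad
 \mathcal Y_k=\Big\{y\in\K^S:\sum_j\phi_k(|y_j|)\le k\Big\}.
\]
The function $t\mapsto\phi_k(\sqrt t)$ is concave, because the geometric mean of two nonnegative concave functions is concave. Moreover,
\begin{equation}\label{phi}
 \phi_k(t)\le\min\{dt^2/k,\ 2\sqrt L\,t,\ L\},\qquad
 \int_0^\infty\phi_k(t)\frac{dt}{t^{p+1}}\le C_pA_p(k/d).
\end{equation}
The middle bound holds since $\log(1+(dt/k)^2)\le3L$ for $t\le\sqrt L$. For $p\le1$ the integral estimate follows from the pointwise one. For $p>1$, drop the truncation at $L$ and substitute $t=ku/d$.

Call a subset of a Hilbert space \emph{$(k,\rho)$-simple} if it lies within distance $\rho$ of a union of at most $e^{3k}$ affine subspaces of dimension at most $2k$.

\begin{lemma}\label{simple}
Let $(v_j)_{j\in S}$ be vectors in a finite-dimensional Hilbert space, any $k$ of which have Gram determinant at most $(B/k)^k$. Then all $v_j$ lie within distance $\sqrt{B/k}$ of a subspace $V$ with $\dim V\le k$, and the set $\{\sum_jy_jv_j:y\in\mathcal Y_k\}$ is $(k,C\sqrt B)$-simple.
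\end{lemma}

\begin{proof}
Choose $k$ of the vectors successively, each as far as possible from the span of its predecessors. The distances do not increase, and the product of their squares is a Gram determinant. So the last distance is at most $\sqrt{B/k}$. Let $V$ be the span of the first $k-1$ vectors, and let $v_j'$ be the projection of $v_j$ onto $V^\perp$.

Define $\mathcal Y'$ like $\mathcal Y_k$, but without the truncation at $L$. For $t,g\ge0$,
\[
 tg\le2t\sqrt{\log(1+(dt/k)^2)}+(k/d)\,g\,e^{g^2/8},
\]
since $t\le(k/d)e^{g^2/8}$ whenever the first term is less than $tg$. Let $\xi$ be a standard Gaussian vector in the underlying real Hilbert space. Apply the inequality with $t=|y_j|$ and $g=g_j=\sqrt{k/B}\,|\langle\xi,v_j'\rangle|$. As $\E g_je^{g_j^2/8}\le C$, we get
\[
 \E\sup_{y\in\mathcal Y'}\Big|\Big\langle\xi,\sum_jy_jv_j'\Big\rangle\Big|\le C\sqrt{Bk}.
\]
By Sudakov's inequality, $\{\sum_j y_jv_j':y\in\mathcal Y'\}$ is covered by at most $e^k$ balls of radius $C\sqrt B$.

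Each $y\in\mathcal Y_k$ is the sum of an element of $\mathcal Y'$ and a vector supported on $J=\{j:\phi_k(|y_j|)=L\}$. Here $|J|\le k/L$, so there are at most $(edL/k)^{k/L}\le e^{2k}$ possible sets $J$. Translate the spaces $V+\operatorname{span}\{v_j:j\in J\}$ by the centres of the balls.
\end{proof}

\begin{lemma}\label{sample}
There is an integer $C_0\ge1$ with the following property. Let $\nu_n$ be the empirical measure of $n=C_0k$ independent points of a finite probability space $(\Omega,\nu)$. Suppose that a class $\mathcal F$ of scalar functions on $\Omega$ is $(k,\rho)$-simple in $L_2(\nu_n)$ with probability at least $1-\delta$. Put $K=2\rho/\delta$ and $\psi(t)=\min\{1,|t|^2/K^2\}$. Then
\[
 \E\sup_{f\in\mathcal F}\Big|\int\psi(f)\,d\nu-\int\psi(f)\,d\nu_n\Big|\le8\delta.
\]
\end{lemma}

\begin{proof}
By symmetrization it suffices to bound $\E\sup_f|n^{-1}\sum_l\pm\psi(f(\omega_l))|$ by $4\delta$, where the $\omega_l$ are the sample points and the signs are independent. Samples for which $\mathcal F$ is not simple contribute at most $\delta$. Fix any other sample. Since $\psi$ is $(2/K)$-Lipschitz, replacing $\mathcal F$ by the union of the affine subspaces costs at most $\delta$.

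Cut $\mathbb C$ by $C/\delta$ horizontal and vertical lines into cells on which $\psi$ oscillates by at most $\delta$. Replacing $\psi$ by a constant on each cell costs another $\delta$. On an affine space of real dimension at most $4k$, the cells containing the $n$ sample values are determined by $Cn/\delta$ hyperplanes. So at most $(Cn/(\delta k))^{4k}$ patterns occur. What remains is a maximum over $M\le e^{3k}(CC_0/\delta)^{4k}$ vectors in $[0,1]^n$. Its expectation is at most $\sqrt{2\log(2M)/n}$, which is at most $\delta$ for large $C_0$.
\end{proof}

The next lemma is the step that avoids a logarithm of the dimension.

\begin{lemma}\label{trim}
Let $1\le k\le d$ and $J\subset[N]$ with $|J|\ge C_0k/\delta$. There are $I,E\subset J$ with $|I|\le C_0k$ and $|E|\le|J|/16$ such that
\[
 \|x_{J\setminus E}\|_p^p\le C_p\frac{|J|}kA_p(k/d)\,\|x_{S\cup I}\|_p^p\qquad(x\in X,\ 0<p<2).
\]
\end{lemma}

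\begin{proof}
Let $\nu$ be uniform on $J$. By \eqref{gram} and Lemma~\ref{simple}, we may apply Lemma~\ref{sample} to $\{x\in X:x_S\in\mathcal Y_k\}$, with an absolute constant $K$. The expected proportion of draws that repeat an earlier draw is at most $n/|J|\le\delta$. Fix a sample for which this proportion plus the supremum in Lemma~\ref{sample} is at most $9\delta$. Let $I$ be its set of points, and put
\[
 Q(x)=\frac1k\sum_{j\in S}\phi_k(|x_j|)+\frac1k\sum_{i\in I}\psi(x_i).
\]
Then
\begin{equation}\label{additive}
 \nu\{i:|x_i|\ge K\}\le Q(x)+9\delta\qquad\text{for all }x\in X.
\end{equation}
Indeed, this follows from the choice of the sample if $x_S\in\mathcal Y_k$, and otherwise $Q(x)>1$.

Take a maximal family of disjoint sets $E_a\subset J$ for which there are $x^a\in X$ with
\[
 |x^a_i|\ge K\quad(i\in E_a),\qquad \nu(E_a)>4Q(x^a).
\]
Let $E=\bigcup_aE_a$, and let $z=\sum_a\pm x^a$ with independent random signs. For $i\in E_a$, flipping the sign of $x^a$ shows that $\Prb\{|z_i|\ge K\}\ge1/2$. The functions $\phi_k(\sqrt t)$ and $\psi(\sqrt t)$ are concave and vanish at zero, so they are subadditive. With Jensen's inequality this gives $\E Q(z)\le\sum_aQ(x^a)\le\nu(E)/4$. Now \eqref{additive} yields $\nu(E)/2\le\nu(E)/4+9\delta$. Thus $\nu(E)\le36\delta\le1/16$.

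By maximality,
\[
 \nu\{i\in J\setminus E:|x_i|\ge K\}\le4Q(x)\qquad\text{for all }x\in X.
\]
Apply this to $tx$ and integrate against $t^{-p-1}\,dt$. The left side becomes $\|x_{J\setminus E}\|_p^p/(pK^p|J|)$. By \eqref{phi}, the right side becomes at most $C_pk^{-1}(A_p(k/d)\|x_S\|_p^p+\|x_I\|_p^p)$. Finally, $A_p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restrict}]
Let $k\le d$ be a power of two. Start with $I=S$ and $J_0=[N]$. For $h=0,\dots,\log_2k$, put $k_h=2^{-h}k$ and proceed as follows. If $|J_h|<C_0k_h/\delta$, add $J_h$ to $I$ and stop. Otherwise apply Lemma~\ref{trim} to $J_h$ and $k_h$, add the selected points to $I$, and let $J_{h+1}$ be the exceptional set. In the end $|I|\le d+C_1k$.

We have $|J_h|\le16^{-h}N$ and $A_p(k_h/d)\le4^hA_p(k/d)$. Therefore
\[
 \|x_{J_h\setminus J_{h+1}}\|_p^p\le C_p2^{-h}\frac NkA_p(k/d)\|x_I\|_p^p.
\]
If the process stops early, the remaining coordinates belong to $I$. Otherwise at most $N/k^4$ coordinates remain, and by \eqref{trivial} they contribute at most $(N/k)A_p(k/d)\|x_S\|_p^p$. Summing gives $\|x\|_p^p\le C_p(N/k)A_p(k/d)\|x_I\|_p^p$.

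Take the largest $k$ with $C_1k\le\eps d$. If there is none, then $\eps d<C_1$, and $I=S$ works by \eqref{trivial}.
\end{proof}

\section{The upper bound for $p=1$}\label{s:one}

At $p=1$, Theorem~\ref{restrict} loses a factor $\log(e/\eps)$. We recover it by sampling sparse signed sums of coordinates. By (A), assume that $X\subset\ell_1^N$ with $N\le Cd$. Keep the notation $S,u_j,k,L$, and put
\[
 n=C_0k,\qquad\lambda=\min\{n,C_2L\},\qquad\theta=\lambda/n,
\]
where $C_2\ge C_0$ is large. Let $\eta\in\{-1,0,1\}^N$ have independent symmetric coordinates, each nonzero with probability $\theta$. Let $\eta^1,\dots,\eta^n$ be independent copies, with empirical measure $\nu_n$. Define
\[
 f_x(\eta)=(\theta N)^{-1/2}\sum_i\eta_ix_i,\qquad
 \mathcal F=\big\{f_x:x\in X,\ \|x_S\|_1\le k/(2\sqrt L)\big\}.
\]

\emph{Step 1: Lemma~\ref{sample} applies to $\mathcal F$.} Let $P$ be the orthogonal projection of $\K^N$ onto the span of $k$ of the $u_j$. Condition on $\supp\eta$. The exponential moment of a positive quadratic form in independent signs is at most the corresponding Gaussian moment. Since $(1-t/2)^{-1/2}\le e^{t/2}\le1+t$ on $[0,1]$,
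\[
 \E e^{\|P\eta\|_2^2/4}\le\E\exp\Big(\frac12\sum_{i\in\supp\eta}P_{ii}\Big)\le e^{\theta k}.
\]
Hence $\sum_l\|P\eta^l\|_2^2\le8C_2Lk$ except with probability $e^{-C_2Lk}$. With probability at least $1-\delta$, this holds for all $\binom dk\le e^{Lk}$ choices of $P$.

Give the range of $P$ the $L_2$ norm of the uniform probability on $[N]$. The map $x\mapsto f_x$ from this space to $L_2(\nu_n)$ has squared Hilbert--Schmidt norm $\lambda^{-1}\sum_l\|P\eta^l\|_2^2$. By \eqref{gram} and the arithmetic--geometric mean inequality, the vectors $f_{u_j}\in L_2(\nu_n)$ then satisfy the hypothesis of Lemma~\ref{simple} with
\[
 B=8eC_2L/\lambda\le C\max\{1,L/k\}.
\]
If $k\ge L$, the class $\mathcal F$ is $(k,C)$-simple, because its coefficient vectors lie in $\mathcal Y_k$ by \eqref{phi}. If $k<L$, it is again $(k,C)$-simple, because it lies within distance $\frac{k}{2\sqrt L}\sqrt{B/k}\le C$ of $V$. So Lemma~\ref{sample} applies with an absolute $K$.

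\emph{Step 2: the additional coordinates.} Call $l$ crowded if some $i\in\supp\eta^l$ lies in more than $2\lambda$ of the other supports. This is impossible if $\theta=1$. Otherwise Chernoff's inequality bounds its probability by $\theta Ne^{-\lambda/3}\le CC_2Le^{L-C_2L/3}\le\delta$. Let $\Xi x$ be the vector of the values $f_x(\eta^l)$ with $l$ not crowded. Each column of $\Xi$ has at most $3\lambda$ nonzero entries, and $kL\le d$, so
\[
 \|\Xi\|_{\ell_1\to\ell_1}\le3\lambda(\theta N)^{-1/2}=3\sqrt{\lambda n/N}\le C.
\]
By Lemma~\ref{sample} and $\psi(t)\le\min\{1,|t|/K\}$, we can fix a sample such that
\begin{equation}\label{xi}
 \Prb_\eta\{|f_x(\eta)|\ge K\}\le\frac{\|\Xi x\|_1}{Kn}+9\delta\qquad(f_x\in\mathcal F).
\end{equation}

\emph{Step 3: the lower estimate.} Put $s=\lceil1/\theta\rceil-1$, so that $s<k/L$. Let $a$ be the $(s+1)$-st largest of the $|x_i|$, and let $x_i'=\min\{|x_i|,a\}$. The variable $Y=\sum_i\eta_i^2x_i'^2$ satisfies $\E Y=\theta\|x'\|_2^2\ge a^2$ and $\operatorname{Var}Y\le a^2\E Y$. Apply the Paley--Zygmund inequality to $Y$, and then to $|f_x|^2$ conditionally on $\supp\eta$. This gives
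\[
 \Prb_\eta\big\{|f_x(\eta)|\ge\|x'\|_2/(2\sqrt N)\big\}\ge\tfrac18\cdot\tfrac1{12}>10\delta.
\]
If $f_x\in\mathcal F$ and $\|\Xi x\|_1\le\delta Kn$, then \eqref{xi} forces $\sigma_s(x)\le\sqrt N\|x'\|_2\le2KN$. By homogeneity,
\[
 \sigma_s(x)\le C\frac dk\big(\sqrt L\,\|x_S\|_1+\|\Xi x\|_1\big)\qquad(x\in X).
\]
The matrix $\Psi$ of (B) has at most $Ck$ rows. Thus $x\mapsto(x_S,\Xi x,\Psi x)$ uses at most $d+C_3k$ coordinates and has distortion at most $C(d/k)\sqrt L$. Take $k=\lfloor\eps d/C_3\rfloor$. If this is zero, use $x\mapsto x_S$, whose distortion is at most $N\le C/\eps$ by \eqref{trivial}. The upper bound in Theorem~\ref{main} is proved.

\section{Spaces on which all operators are nearly sparse}\label{s:space}

We turn to the lower bound, with fresh notation. Since $D_p\ge1$, we may assume that $\eps$ is small in terms of $p$. From now on $c,C$ depend only on $p$. An integer $n$ tends to infinity, and constants in $O(\cdot)$ may depend on all parameters fixed before $n$. For matrices, $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm. We write $\|\cdot\|_{L_p}$ for the $\ell_p$ norm with respect to normalized counting measure.

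Fix integers $r\ge2$ and $s\ge1$. An $rn\times n$ matrix $G$ with independent $N(0,1/n)$ entries satisfies the following with probability tending to one:
\begin{equation}\label{regular}
\begin{gathered}
 \|G\|\le3\sqrt r,\qquad\text{all rows of $G$ have norm at most }2,\\
 \|G^Tv\|_2\ge\tfrac12\|v\|_2\quad\text{whenever }|\supp v|\le s.
\end{gathered}
\end{equation}
The last two properties hold because the largest entry of $GG^T-\mathrm{Id}$ in modulus tends to zero in probability. Let $r=b\ge8$ be a large absolute constant. A standard Gaussian exceeds $1/2$ in modulus with probability more than $0.6$. By the Vapnik--Chervonenkis inequality, with probability tending to one, for every $v$ at least half of the coordinates of $Gv$ have modulus at least $\|v\|_2/(2\sqrt n)$. In that case
\begin{equation}\label{flat}
 \|Gv\|_p^p\ge n\,(\|v\|_2/\sqrt n)^p\qquad(v\in\R^n).
\end{equation}
From now on $G$ is this $bn\times n$ random matrix.

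The integer $s=s(p,\eps)$ will be chosen below. Given $s$, fix a $q\times q'$ matrix $F$ satisfying \eqref{regular} with $r=q/q'=\lceil b/\eps\rceil$ and $q\ge s$. We may take $F$ block diagonal with two equal blocks, since this operation preserves \eqref{regular}. Define
\[
 X_G=\{Gz+uF^T:\ z\in\R^{n\times q},\ u\in\R^{bn\times q'}\}\subset\ell_p^{bn\times q},
\]
and put
\[
 d=nq,\qquad k=\lceil3\eps d\rceil,\qquad m=d+k\le2d.
\]
Then $\dim X_G\le(1+\eps)d$, so $(1+\eps)\dim X_G\le m$.

By the form of $F$, we have $X_G=X'\oplus_pX'$ for a real space $X'$. This is $C$-isomorphic over $\R$ to the subspace $X'+iX'$ of complex $\ell_p$. Consequently, whichever field is used to define $D_p(\eps)$, every $X_G$ embeds into real $\ell_p^m$ with distortion at most
\[
 D=CD_p(\eps).
\]
It remains to prove that $D\ge c\Delta_p(\eps)$.

For $z\in\R^{n\times q}$ with columns $z_i$, put
\[
 [z]=\Big(\frac1q\sum_{i=1}^q(\|z_i\|_2/\sqrt n)^p\Big)^{1/p},
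 \qquad\text{so that}\quad\|z\|_{L_p}\le[z]\le\|z\|_{L_2}.
\]
By (C), fix a subspace $Z_0\subset\R^{n\times q}$ of codimension at most $k$ on which $\|z\|_{L_2}\le\kappa[z]$. Note that $\kappa$ and $D$ do not depend on $s$ or $q$. Codimensions of subspaces of $Z_0$ are always taken in $\R^{n\times q}$.

The next proposition replaces the embeddings, which depend on $G$, by a single map that does not.

\begin{proposition}\label{oblivious}
For suitable $s$ and $c_0>0$, and all large $n$, there is a nonrandom linear map $W:\R^{bn\times q}\to\R^m$ with the following properties. Its rows satisfy $\sum_t\|w_t\|_2^p\le Cm$ and $\max_t\|w_t\|_2=O(1)$. Put $T_Gz=W(Gz)$. With probability at least $1-e^{-c_0n^2}$, there is a subspace $Z\subset Z_0$ of codimension at most $4k$ such that
\begin{equation}\label{good}
 [z]\le C_*D\,\|T_Gz\|_{L_p}\qquad(z\in Z),\qquad C_*=2^{2+1/p}.
\end{equation}
\end{proposition}

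We call $G$ \emph{good} if such a subspace exists.

\begin{proof}
We use a small $\eta\in(0,1)$ depending only on $p,\eps,\kappa,D$. Suppose that $G$ satisfies \eqref{regular} and \eqref{flat}. Take $U:X_G\to\R^m$ with $\|Ux\|_p\le\|x\|_p\le D\|Ux\|_p$. Write $(Ux)_t=\langle a_t,x\rangle$ with $a_t\in\R^{bn\times q}$. Put $\alpha_t=G^Ta_t$, $\beta_t=a_tF$ and
\[
 \Theta_t=\sum_{i\le q}\|\alpha_te_i\|_2^p+\sum_{j\le bn}\|e_j^T\beta_t\|_2^p.
\]
Apply $\|Ux\|_p^p\le\|x\|_p^p$ to $x=(Gg)e_i^T$ and to $x=e_j(Fg')^T$, where $g,g'$ are standard Gaussian vectors. Taking expectations and summing over $i$ and $j$ gives $\sum_t\Theta_t\le8bd$. So $\Theta_t\le M:=3b/\eps$ for all but at most $k$ indices $t$. For the exceptional indices set $w_t=0$.

\emph{Sparse approximation.} Fix a nonexceptional index and omit it from the notation. Let $\alpha'$ keep the $s$ largest columns of $\alpha$, and let $\beta'$ keep the $s$ largest rows of $\beta$, with zeros elsewhere. Then
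\[
 \|\alpha-\alpha'\|_2,\ \|\beta-\beta'\|_2\le\zeta:=M^{1/p}s^{1/2-1/p}.
\]
By \eqref{regular}, any $s$ rows of $F$ have a right inverse of norm at most $2$. Thus there is a $q'\times q$ matrix $F'$ with $\|F'\|\le2$ and $\alpha'FF'=\alpha'$. Put $w=\beta'F'$. Then $\alpha'-G^Tw=(\alpha'F-G^T\beta')F'$. Since $\alpha F=G^T\beta$,
\[
 \|\alpha-G^Tw\|_2\le\zeta+2(\|F\|+\|G\|)\zeta\le C\eps^{-1/2}\zeta.
\]
Choose $s$ so that this is at most $\eta/2$. The choice does not involve $q$.

The matrix $w$ has at most $s$ nonzero rows. By \eqref{regular}, $\|w\|_2\le2\|G^Tw\|_2\le2\Theta^{1/p}+1$. Round its entries towards zero, on a grid whose mesh is independent of $n$, so that still $\|\alpha-G^Tw\|_2\le\eta$. There are now $O(n^s)$ possibilities for $w$. Hence the map $W$ with rows $w_t$ belongs to a fixed family of $e^{O(n\log n)}$ maps, all satisfying the stated bounds on rows.

The nonexceptional rows of $z\mapsto U(Gz)-W(Gz)$ form an operator of Hilbert--Schmidt norm at most $\eta\sqrt m$. Its norm is at most $\eta\sqrt{m/k}$ on a subspace of codimension $k$. Intersect this subspace with $Z_0$ and with the kernels of the exceptional rows. On the resulting subspace, of codimension at most $3k$,
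\[
 \|U(Gz)-W(Gz)\|_{L_p}\le\eta\eps^{-1/2}\kappa[z].
\]
Also $[z]\le2^{1/p}D\|U(Gz)\|_{L_p}$ by \eqref{flat}. For small $\eta$ we conclude that, on this subspace,
\begin{equation}\label{pre}
 [z]\le2^{1+1/p}D\,\|W(Gz)\|_{L_p}.
\end{equation}

\emph{Fixing $W$.} Let $\mathcal G_W$ be the set of $G$ for which \eqref{pre} holds on some subspace of $Z_0$ of codimension at most $3k$. It is closed, by compactness of the Grassmannian. By the pigeonhole principle, some $W$ in our family has $\Prb(\mathcal G_W)\ge e^{-O(n\log n)}$. Fix this $W$ and a small $\tau>0$. Gaussian concentration gives
\[
 \Prb(\mathcal G_W)\cdot\Prb\{\operatorname{dist}(G,\mathcal G_W)>\tau\sqrt n\}\le e^{-\tau^2n^2/4}.
\]
So with probability at least $1-e^{-\tau^2n^2/5}$ there is $G'\in\mathcal G_W$ with $\|G-G'\|_2\le\tau\sqrt n$. For any $G,G'$, the nuclear norm satisfies
\begin{equation}\label{nuclear}
 \|T_G-T_{G'}\|_{S_1}\le\|W\|_2\sqrt q\,\|G-G'\|_2=O(\sqrt n)\,\|G-G'\|_2.
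\end{equation}
In our case, $T_G-T_{G'}$ therefore has norm at most $\tau\cdot O(1)$ on a subspace of codimension $k$. For small $\tau$, independent of $n$, inequality \eqref{pre} for $G'$ gives \eqref{good} for $G$.
\end{proof}

For fixed $z$, the vector $T_Gz$ is now a centred Gaussian vector. Let $\Sigma_z$ be its covariance.

\begin{lemma}\label{cov}
There is a family $\mathcal P$ of $O(1)$ orthogonal projections on $\R^m$, each of rank at least $m/2$, with the following property. If $r>0$ and $\|z_i\|_2\le r\sqrt n$ for all but at most $q/(8b)$ columns of $z$, then $\|\Pi\Sigma_z\Pi\|\le Cr^2$ for some $\Pi\in\mathcal P$. In particular, for every $z$ some $\Pi\in\mathcal P$ has $\|\Pi\Sigma_z\Pi\|\le C[z]^2$.
\end{lemma}

\begin{proof}
Write $z=z'+z''$, where $z''$ consists of the exceptional columns. Then $Gz''$ lies in a coordinate subspace of dimension at most $d/8$. The rows of $Gz'$ are independent with covariance $\Gamma=z'^Tz'/n$, and $\tr\Gamma\le r^2q$. By compactness, $\Gamma\preceq r^2(\Gamma_0+\mathrm{Id})$ for some $\Gamma_0$ in a fixed finite set of positive semidefinite $q\times q$ matrices of trace at most $q$. At most $q/(8b)$ eigenvalues of $\Gamma_0$ exceed $8b$. Hence there is a subspace $V\subset\R^{bn\times q}$ of codimension at most $d/4$ with
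\[
 \E\langle v,Gz\rangle^2\le(8b+1)r^2\|v\|_2^2\qquad(v\in V).
\]
It depends only on $\Gamma_0$ and the exceptional set, so there are $O(1)$ choices.

All but $m/8$ rows of $W$ have norm at most $C$. The matrix formed by these rows has at most $m/8$ singular values above $\sqrt8\,C$. So $\|W^Ty\|_2\le\sqrt8\,C\|y\|_2$ on a subspace $Y\subset\R^m$ of codimension at most $m/4$. Let $\Pi$ project onto $\{y\in Y:W^Ty\in V\}$. The last assertion follows from Markov's inequality, with $r=(8b)^{1/p}[z]$.
\end{proof}

\section{The lower bound for $1<p<2$}\label{s:large}

A gap in the singular values of $T_G$ makes a regularized log-determinant strictly convex in the regularization parameter. A Gaussian integral shows that it is concave up to an error of order $k$. Comparing the two facts bounds the gap.

\emph{Step 1: a Hilbertian estimate.} This is Maurey's factorization argument \cite{M}. Let $G$ be good. Given a probability on the compact set $\{z\in Z:\|T_Gz\|_{L_2}\le1\}$, let $\zeta$ be the centred Gaussian vector in $Z$ with the same second moments. Put $a_i=\E\|\zeta_i\|_2^2/n$. Equivalence of Gaussian moments and \eqref{good} give
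\[
 \frac1q\sum_ia_i^{p/2}\le C\,\E\big([\zeta]^p\big)\le CD^p.
\]
So $a_i\le CD^2$ for all but at most $q/(32b)$ indices. By the minimax theorem, there is one $\lambda\in[0,1]^q$ with $\sum_i(1-\lambda_i)\le q/(32b)$ and
\[
 \sum_i\lambda_i\|z_i\|_2^2\le CD^2\|T_Gz\|_2^2\qquad(z\in Z).
\]
The set $I=\{i:\lambda_i\ge1/2\}$ omits at most $q/(16b)$ indices. Let $P_I$ be the projection of $\R^{n\times q}$ onto these columns, and put $\Lambda=P_I+\kappa^{-2}\mathrm{Id}$. Since $Z\subset Z_0$, we get $\langle\Lambda z,z\rangle\le CD^2\|T_Gz\|_2^2$ on $Z$. Thus all but $4k$ of the $d$ singular values of $B_G=T_G\Lambda^{-1/2}$ are at least $10t$, where $t=c/D\le1/3$.

\emph{Step 2: concentration.} For each of the at most $2^q$ possible sets $I$, regarded as fixed, and for $u>0$, define
\[
 \Phi_G(u)=\log\det(B_G^TB_G+u^2),\qquad h(u)=-2\log\E e^{-\Phi_G(u)/2}+k\log u.
\]
The gradient of $B\mapsto\log\det(B^TB+u^2)$ has operator norm at most $1/u$. By \eqref{nuclear}, $\Phi_G(u)$ is an $O(1)$-Lipschitz function of the standard Gaussian matrix $\sqrt n\,G$. By Gaussian concentration, there is a good $G$ such that
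\begin{equation}\label{conc}
 h(u)=\Phi_G(u)+k\log u+O(1)\qquad(u=t,2t,3t)
\end{equation}
for all these sets $I$. Fix such a $G$, and the set $I$ that Step 1 assigns to it.

For a singular value $\sigma\ge10t$,
\[
 \log\frac{\sigma^2+9t^2}{\sigma^2+4t^2}\ge\frac{5t^2}{1.09\,\sigma^2}\ge\frac32\log\frac{\sigma^2+4t^2}{\sigma^2+t^2}.
\]
For any other singular value, the first logarithm is nonnegative and the last is at most $\log4$. Summing and using \eqref{conc},
\begin{equation}\label{convex}
 h(3t)-h(2t)\ge\tfrac32\big(h(2t)-h(t)\big)-Ck.
\end{equation}

\emph{Step 3: concavity.} For every $m\times d$ matrix $B$,
\[
 \det(B^TB+u^2)^{-1/2}=(2\pi u)^{-d/2}\int_{\R^d}e^{-\|Bv\|_2^2/(2u)-u\|v\|_2^2/2}\,dv.
\]
With $z=\Lambda^{-1/2}v$, we have $\E e^{-\|B_Gv\|_2^2/(2u)}=u^{m/2}\det(u+\Sigma_z)^{-1/2}$. Since $m-d=k$,
\[
 e^{-h(u)/2}=(2\pi)^{-d/2}\int_{\R^d}e^{-u\|v\|_2^2/2}\det(u+\Sigma_z)^{-1/2}\,dv.
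\]
The integrand is log-convex in $u$, so $h$ is concave. Moreover, $h'(u)$ is a weighted average of $\|v\|_2^2+\tr(u+\Sigma_z)^{-1}$.

Put $r^2=\|v\|_2^2/d$. Then $\sum_{i\in I}\|z_i\|_2^2\le r^2nq$, so at most $q/(8b)$ columns have $\|z_i\|_2^2>16br^2n$. By Lemma~\ref{cov}, at least $m/2$ eigenvalues of $\Sigma_z$ are at most $Cr^2$. Hence, for $u\le1$,
\[
 h'(u)\ge\inf_{r>0}\Big(dr^2+\frac{m}{2(1+Cr^2)}\Big)\ge cd.
\]
Concavity and \eqref{convex} give $cdt\le h(2t)-h(t)\le Ck$. Since $t=c/D$, it follows that $D\ge c/\eps$.

\section{The lower bound for $0<p\le1$}\label{s:small}

Here $[z-z']^p$ is a metric. Let $H$ be a large constant depending only on $p$, chosen at the end. The constants $c,C$ do not depend on $H$. Assume that $\eps$ is small in terms of $H$, and put
\[
 L=\log(e/\eps),\qquad\theta=H\eps/L\le\eps,\qquad\ell=\theta m,\qquad R=\sqrt{\ell L}.
\]
Note that $R^2=H\eps m\ge Hk/4$.

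\emph{Step 1: a sparse code.} We claim that there is a set $\mathcal C\subset\{0,\pm\sqrt L\}^m$ of vectors with at most $2\ell$ nonzero entries such that
\begin{equation}\label{code}
 |\mathcal C|\ge e^{cHk},\qquad\|\Pi(y-y')\|_2\ge R/4\quad(y\ne y'\in\mathcal C,\ \Pi\in\mathcal P).
\end{equation}
Let $y\in\{0,\pm1\}^m$ have independent symmetric coordinates, each nonzero with probability $\theta$. Call $y$ typical if $|\supp y|\le2\ell$ and $\|\Pi y\|_2^2\ge\ell/4$ for all $\Pi\in\mathcal P$. Each $\|\Pi y\|_2^2$ has mean at least $\ell/2$ and variance at most $3m$. So $y$ is typical with probability at least $1/2$ for large $n$.

Fix $\Pi$ and a typical $y$. Put $v=\Pi y/\|\Pi y\|_2$ and $J=\{i:|v_i|>1/(16\sqrt\ell)\}$, so that $|J|\le256\ell$. If a typical $y'$ has $\|\Pi(y-y')\|_2<\sqrt\ell/4$, then $\langle v,y'\rangle\ge\sqrt\ell/4$. Coordinates outside $J$ contribute at most $\sqrt\ell/8$. By Cauchy--Schwarz, $|J\cap\supp y'|\ge\ell/64$. For a random $y'$ this has probability at most $2^{256\ell}\theta^{\ell/64}\le\theta^{\ell/100}$.

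Thus a maximal family of typical vectors that is $\sqrt\ell/4$-separated under every $\Pi$ has at least $\theta^{-\ell/100}/(2|\mathcal P|)\ge e^{cHk}$ elements. Multiplying it by $\sqrt L$ proves \eqref{code}.

\emph{Step 2: self-similar densities.} Put $\gamma=32^{-1/p}$ and
\[
 r_0=(8\theta)^{1/p}\sqrt L=\frac{(8H)^{1/p}}{\Delta_p(\eps)},\qquad
 \mathcal B=\{y\in\R^m:\|y\|_2\le4R,\ \|y\|_{L_p}\le r_0\}.
\]
Then $\mathcal C-\mathcal C+\gamma\mathcal B\subset\mathcal B$. Let $f_0$ be the density of the difference of two independent uniform points of $[-\tau,\tau]^m$. Here $\tau>0$ is independent of $n$ and so small that $f_0$ is supported in $\mathcal B$. Define
\[
 f_{j+1}(x)=\frac{\gamma^{-m}}{|\mathcal C|^2}\sum_{y,y'\in\mathcal C}f_j\Big(\frac{x-y+y'}\gamma\Big).
\]
By induction, $f_j$ is a continuous probability density supported in $\mathcal B$, its Fourier transform is nonnegative and integrable, and $\|f_j\|_\infty\le(2\tau\gamma^j)^{-m}$. Separating the terms with $y=y'$, write
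\begin{equation}\label{split}
 f_{j+1}(x)=|\mathcal C|^{-1}\gamma^{-m}f_j(x/\gamma)+g_j(x),\qquad g_j\ge0.
\end{equation}
By \eqref{code} and $\gamma\le1/32$,
\begin{equation}\label{far}
 \|\Pi x\|_2\ge R/8\qquad(x\in\supp g_j,\ \Pi\in\mathcal P).
\end{equation}

Let $\rho(z)=e^{-k[z]^p}$. It is a product of characteristic functions of rotation invariant $p$-stable laws, so $\widehat\rho\ge0$. From $\|z\|_{L_p}\le[z]\le\|z\|_{L_2}$ we get $e^{-k}\le\int\rho\le e^{O(n)}$. Put
\[
 M_j=\E\int f_j(T_Gz)\rho(z)\,dz,\qquad M_j^*=\E\int f_j(T_Gz)\rho(\gamma z)\,dz.
\]
For every $a\in\R^{n\times q}$, Fourier inversion gives
\begin{equation}\label{fourier}
 \int f_j(T_Gz)\rho(z-a)\,dz=(2\pi)^{-m}\int\widehat f_j(\xi)\,\widehat\rho(T_G^T\xi)\cos\langle\xi,T_Ga\rangle\,d\xi.
\end{equation}
In particular, the left side is largest at $a=0$. We also have
\begin{equation}\label{floor}
 M_0\le e^{O(n)},\qquad M_j\ge e^{-O(n\log n)}\quad\text{uniformly in }j.
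\end{equation}
The first bound is immediate. For the second, note that $k[z]^p$ has the Gamma$(d/p)$ distribution under the density $\rho/\int\rho$. So the mean Euclidean norm is $O(\sqrt n)$ under this density, as it is under $f_j$. With probability at least $1/2$ we have $\|T_G\|=O(\sqrt n)$. In that case $\widehat f_j(\xi)\ge\frac12$ and $\widehat\rho(T_G^T\xi)\ge\frac12\int\rho$ for $\|\xi\|_2\le n^{-2}$. Integrating over this ball in \eqref{fourier}, with $a=0$, proves \eqref{floor}.

\emph{Step 3: small distortion gives a doubling inequality.} Suppose, for a contradiction, that
\begin{equation}\label{contra}
 (C_*Dr_0)^p\le1/6.
\end{equation}
We show that
\begin{equation}\label{doubling}
 M_j^*\le e^{Ck}M_j\qquad(0\le j\le\sqrt n).
\end{equation}
Let $G$ be good. Let $\mathcal N$ be a maximal subset of $\{z:T_Gz\in\mathcal B\}$ whose distinct points satisfy $[a-a']>1$. For an integer $i\ge1$ consider the $p$-norm
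\[
 \|z\|_*=\max\{[z]/i,\ \|T_Gz\|_{L_p}/r_0\}.
\]
The points $a\in\mathcal N$ with $[a]\le i$ lie in its unit ball. Their images in the quotient by $Z$ are at mutual distance more than $2^{-1/p}/i$. Indeed, otherwise $a-a'=z+v$ with $z\in Z$ and $\|v\|_*\le2^{-1/p}/i$. Then $[v]^p\le1/2$ and $\|T_Gz\|_{L_p}^p\le3r_0^p$. By \eqref{good} and \eqref{contra}, $[z]^p\le1/2$. This gives $[a-a']\le1$, which is false.

The quotient has dimension at most $4k$. By volume comparison, there are at most $(Ci)^{4k}$ such points. Since $\rho(\gamma a)=e^{-k[a]^p/32}$,
\[
 \sum_{a\in\mathcal N}\rho(\gamma a)\le\sum_{i\ge1}\Big((Ci)^4e^{-(i-1)^p/32}\Big)^k\le e^{Ck}.
\]
If $T_Gz\in\mathcal B$, some $a\in\mathcal N$ has $[z-a]\le1$, and then $\rho(\gamma z)\le e^{2k}\rho(\gamma a)\rho(z-a)$. Summing over $a$ and using \eqref{fourier},
\[
 \int f_j(T_Gz)\rho(\gamma z)\,dz\le e^{Ck}\int f_j(T_Gz)\rho(z)\,dz.
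\]
For $j\le\sqrt n$, the matrices $G$ that are not good contribute at most $e^{-c_0n^2+O(n^{3/2})}$ to $M_j^*$. By \eqref{floor}, this is less than $M_j$ for large $n$. This proves \eqref{doubling}.

\emph{Step 4: Gaussian dilation.} Fix $z\ne0$, and take $\Pi\in\mathcal P$ with $\|\Pi\Sigma_z\Pi\|\le C[z]^2$. Let $\Sigma_z^+$ be the pseudoinverse. For $x$ in the range of $\Sigma_z$, Cauchy--Schwarz gives
\[
 \|\Pi x\|_2^4=\langle x,\Pi x\rangle^2\le\langle\Sigma_z^+x,x\rangle\cdot C[z]^2\|\Pi x\|_2^2.
\]
If also $x\in\supp g_j$, then \eqref{far} yields $\langle\Sigma_z^+x,x\rangle\ge cHk/[z]^2$. The law of $2T_Gz$ has density $2^{-\operatorname{rank}\Sigma_z}\exp(\frac38\langle\Sigma_z^+x,x\rangle)$ with respect to the law of $T_Gz$. Therefore
\[
 \E g_j(2T_Gz)\ge2^{-m}e^{cHk/[z]^2}\,\E g_j(T_Gz).
\]
Substitute $2z$ for $z$ in $M_{j+1}^*$, and use $f_{j+1}\ge g_j$ and $\rho(2\gamma z)\ge e^{k[z]^p/2}\rho(z)$. We obtain
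\[
 M_{j+1}^*\ge2^{-k}e^{H'k}\,\E\int g_j(T_Gz)\rho(z)\,dz,
 \qquad H'=\inf_{r>0}\Big(\frac{cH}{r^2}+\frac{r^p}2\Big).
\]
Here $H'\to\infty$ as $H\to\infty$. The first term of \eqref{split} contributes exactly $|\mathcal C|^{-1}\gamma^{-k}M_j^*$ to $M_{j+1}$. Thus, for $j+1\le\sqrt n$, \eqref{code} and \eqref{doubling} give
\[
 M_{j+1}\le|\mathcal C|^{-1}\gamma^{-k}M_j^*+2^ke^{-H'k}M_{j+1}^*
 \le e^{(C-cH)k}M_j+e^{(C-H')k}M_{j+1}.
\]
Choose $H$, depending only on $p$, so large that this implies $M_{j+1}\le e^{-k}M_j$. Then
\[
 M_{\lfloor\sqrt n\rfloor}\le e^{O(n)-k\lfloor\sqrt n\rfloor}.
\]
Since $k\ge\eps n$, this contradicts \eqref{floor} for large $n$. Hence \eqref{contra} is false, and
\[
 D\ge c/r_0=c\,(8H)^{-1/p}\Delta_p(\eps).
\]
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
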